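\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{example}[theorem]{Example}

\newcommand{\bA}{\mathbb A}
\newcommand{\bC}{\mathbb C}
\newcommand{\bN}{\mathbb N}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\sA}{\mathsf A}
\newcommand{\sS}{\mathsf S}
\newcommand{\hvol}{\widehat{\operatorname{vol}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Frac}{Frac}
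\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\dv}{div}

\title{Delta invariants of nondegenerate weighted complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute $\min\{1,\delta\}$ from the Newton polytopes of the equations for a large class of
Newton nondegenerate Fano weighted complete intersections with klt singularities.
Neither quasi-smoothness nor any symmetry is required.
As applications, we obtain a combinatorial criterion for K-semistability and a formula for the
local volume of every nondegenerate klt hypersurface singularity in which no variable has exponent one.
The proofs use additive group actions on optimal degenerations of the ambient space.
\end{abstract}

\maketitle

\section{Introduction}

Whether a klt Fano variety $X$ carries a K\"ahler--Einstein metric is governed by K-stability,
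which in turn is measured by the delta invariant: $X$ is K-semistable exactly when
$\delta(-K_X)\ge1$, and K-stable exactly when $\delta(-K_X)>1$ (\cite{FO18,BJ20,LXZ22}).
The local counterpart is Li's normalized volume $\hvol$ of a klt singularity \cite{Li18}.
Both invariants are infima over all valuations. In higher dimension, exact results have mostly
come from symmetry, as for toric varieties \cite{Li11,BJ20} and torus actions of complexity one
\cite{IS17,CS19}, or from linear algebra, as for hyperplane arrangements \cite{Fuj21}.

Weighted complete intersections usually have no such structure. Using the Abban--Zhuang method
\cite{AZ22}, Sano and Tasin \cite{ST24} bounded $\delta$ from below for a quasi-smooth hypersurface
having a weight $a_r>1$ that divides the degree. They deduced K-stability in many cases of low index
and proposed weighted complete intersections as the next goal. Later work treats further
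quasi-smooth hypersurfaces \cite{CFST26}, quasi-smooth del Pezzo hypersurfaces \cite{JKW26},
terminal quasi-smooth threefolds of index one \cite{Mor26}, smooth quartics \cite{LiuXu26}
and general complete intersections in $\bP^N$ \cite{CDG26}. For Brieskorn--Pham equations,
see \cite{ST21,LST}.

Here we drop quasi-smoothness and look for the exact value of $\delta$. Let $N=n+c$, let
$\deg z_i=a_i$ for $0\le i\le N$, and let
\[
X=(F_1=\dots=F_c=0)\subset\bP(a_0,\dots,a_N)
\]
be a complete intersection of dimension $n\ge1$, multidegree $(d_1,\dots,d_c)$ and index
$\iota_X=\sum a_i-\sum d_j$. Let $\Gamma_j\subset\bR^{N+1}$ be the Newton polytope of $F_j$.
For $w\in\bR^{N+1}$ and a polynomial $F$, write $|w|=\sum w_i$, write $w(F)$ for the least
$w$-weight of a monomial of $F$, and write $F_w$ for the sum of the terms of that weight.
The equations are \emph{nondegenerate} if, for every $w$, the Jacobian matrix of
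$F_{1,w},\dots,F_{c,w}$ has rank $c$ at each of their common zeros in $(\bC^*)^{N+1}$.
For any prescribed sets of monomials, this holds for general coefficients \cite{Kho77}. Put
\[
\sA(w)=|w|-\sum_j w(F_j),\qquad
\sS(w)=\sum_i\frac{w_i}{a_i}-\sum_j\frac{w(F_j)}{d_j},
\]
\[
\vartheta=\inf\left\{\frac{\sA(w)}{\sS(w)}\ \middle|\ w\in\bR_{\ge0}^{N+1},\ \sS(w)>0\right\}.
\]
We call a monomial $M$ \emph{thick} if
\[
\deg M-\sum_{i\in I}a_i\ \ge\ \min_{i\in I}a_i
\]
for every nonempty set $\{z_i\}_{i\in I}$ of variables dividing $M$, and \emph{strictly thick}
if all these inequalities are strict. For instance, $M$ is thick if one of its variables of
largest weight has exponent at least $2$. In $\bP^N$, thick means not squarefree.

\begin{theorem}\label{t:main}
Let $X$ be a well-formed klt Fano weighted complete intersection with nondegenerate equations,
not contained in a coordinate hyperplane. Choose integers $\ell_i\ge1$ such that every monomial
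of $F_1,\dots,F_c$ divisible by $z_i$ is divisible by $z_i^{\ell_i}$. Assume that
\begin{enumerate}[\rm(a)]
\item $2c\,\vartheta\le \ell_ia_i$ for all $i$;
\item every edge of each $\Gamma_j$ contains the exponent of a thick monomial of $F_j$.
\end{enumerate}
Then
\[
\min\{1,\delta(-K_X)\}=\frac{(n+1)\,\vartheta}{\iota_X}.
\]
In particular, with $\theta_0=\iota_X/(n+1)$, the variety $X$ is K-semistable if and only if
$\theta_0\le\min a_i$ and
\begin{equation}\label{e:crit}
p:=\Big(1-\frac{\theta_0}{a_i}\Big)_{0\le i\le N}\ \in\
\Gamma:=\sum_{j=1}^c\Big(1-\frac{\theta_0}{d_j}\Big)\Gamma_j .
\end{equation}
Suppose in addition that $\dim\Gamma=N$, that $p$ lies in the relative interior of $\Gamma$, that no
$\ell_i$ equals $2$, and that {\rm(b)} holds with strictly thick monomials. Then $X$ is K-stable.
\end{theorem}

Testing $w=(a_0,\dots,a_N)$ and the unit vectors gives $\vartheta\le\theta_0$ and
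$\vartheta\le\min a_i$. So (a) is automatic when the index is small, and also when the
exponents are large.

\begin{corollary}\label{c:two}
Let $X$ be a well-formed klt Fano weighted complete intersection with nondegenerate equations,
not contained in a coordinate hyperplane. The formula for $\min\{1,\delta\}$ and the criterion
for K-semistability in Theorem \ref{t:main} hold in each of the following cases.
\begin{enumerate}[\rm(i)]
\item Condition {\rm(b)} holds and $2c\,\iota_X\le(n+1)\min a_i$.
\item Every nonzero exponent in $F_1,\dots,F_c$ is at least $2c$. The index is arbitrary.
\end{enumerate}
\end{corollary}

Since (ii) does not restrict the weights, it applies to singularities that have no grading.
We call a polynomial $f$ \emph{nondegenerate at $0$} if $f_a$ is nondegenerate for every
$a\in\bR_{>0}^{N+1}$.

\begin{theorem}\label{t:local}
Let $N\ge2$ and let $0\in Y=(f=0)\subset\bA^{N+1}$ be a klt singularity, not necessarily
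isolated. Assume that $f$ is nondegenerate at $0$ and that no variable has exponent $1$ in a
monomial of $f$. Then
\[
\hvol(0,Y)=\min_{a\in\bR_{>0}^{N+1}}\frac{\big(|a|-a(f)\big)^N\,a(f)}{a_0\cdots a_N},
\]
and a minimizing vector $a$ induces a valuation on $Y$ that computes $\hvol(0,Y)$.
In particular, $\hvol(0,Y)$ depends only on the Newton polyhedron of $f$.
\end{theorem}

\subsection{Explicit cases}

\begin{example}
Let $(n+3)/2\le d\le n+1$, let $2\le m<k\le n+1$ and let $m<d$. Let $X\subset\bP^{n+1}$ be
general among the hypersurfaces of degree $d$ with multiplicity $m$ along
$(z_1=\dots=z_k=0)$. Then $w(F)=m\min_{1\le i\le k}w_i+(d-m)\min_iw_i$, so $X$ is klt by Lemma
\ref{l:klt}. Corollary \ref{c:two}(i) gives
\[
\min\{1,\delta(-K_X)\}=\min\Big\{1,\ \frac{(n+1)\,d\,(k-m)}{(n+2-d)(kd-m)}\Big\}.
\]
Thus $X$ is K-semistable if and only if $m(n+2)\le kd$.
\end{example}

\begin{example}
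Consider the isolated singularity
$f=\sum_{i=1}^5(x_i^3y_i^4+x_i^{11}+y_i^{11})$ in $\bA^{10}$. Put $t=(65-5\sqrt7)/54$, and give
$x_i$ the weight $5/(5-3t)$ and $y_i$ the weight $5/(5-4t)$. The initial form is
$\sum x_i^3y_i^4$, of weight $1/(1-t)$, and condition \eqref{e:first} below holds. By the proof
of Theorem \ref{t:local}, the local volume is computed by this monomial valuation, whose weights
have irrational ratio.
\end{example}

\subsection{Outline and main ingredients}

Section \ref{s:prelim} recalls the results on K-stability that we need, in terms of graded rings.
Section \ref{s:additive} describes how a valuation changes when it is spread along the orbits of an
additive group. The log discrepancy drops by a known amount, while the loss in expected vanishing
order is bounded in terms of the degree of the vector field. This is an algebraic relative of the
Lichnerowicz obstruction of \cite{GMSY07}.

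The core of the paper is Section \ref{s:lift}. We lift a valuation computing $\delta(-K_X)$ to a
family of valuations $v_s$ on the ambient space, where $s$ measures the extra vanishing of the
equations. For $s\gg0$ these lifts are optimal for a suitable ambient pair. This passage from a
divisor to a pair, by degeneration to the normal cone, is familiar from the study of cone angles
(see \cite{ZZ22}). We then let $s$ decrease. On the degeneration defined by $v_s$, the partial
derivatives become locally nilpotent vector fields, and Section \ref{s:additive} forces the
equations to split off as free variables. Hence $s$ can decrease all the way to $0$, where the
valuation is monomial. Section \ref{s:results} deduces the theorems.

Our hypotheses leave out the conjecture that all smooth Fano complete intersections are
K-polystable (see \cite{CDG26}), and quasi-smooth members with degenerate equations.
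Condition (b) excludes simple poles of certain vector fields. When it fails, the natural
candidates include valuations of $X$ whose graded ring is not cut out by the $F_{j,w}$.

\begin{question}
Suppose that {\rm(a)} holds but {\rm(b)} fails, and that $\delta(-K_X)<1$. When is $\delta(-K_X)$
computed by a boundary divisor of a toric resolution of $X$?
\end{question}

\section{Preliminaries}\label{s:prelim}

The ground field is $\bC$.

\subsection{Valuations}\label{ss:val}

Valuations are real valued, trivial on $\bC$ and Abhyankar (that is, quasi-monomial on some model).
The trivial valuation is allowed. Let $v$ be a valuation of a function field $L$. We write $\bar f$
for the initial form of $f$ in $\gr_vL$. Choose a transcendence basis $t_1,\dots,t_m$ of $L$ with
algebraically independent initial forms. For a top form and for a derivation $\eta$, set
\[
v(f\,d\log t_1\wedge\dots\wedge d\log t_m)=v(f),\qquad
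v(\eta)=\inf_{f\ne0}\big(v(\eta f)-v(f)\big).
\]
We use the following standard facts in characteristic zero (see \cite{Tem16}). The first number is
independent of the basis, and $v(\eta)=\min_i(v(\eta t_i)-v(t_i))$. Both numbers are unchanged
by finite extensions of $(L,v)$. If $\omega$ generates the canonical sheaf of a normal model at
the center of $v$, then $v(\omega)$ is the log discrepancy of $v$.

\subsection{Graded pairs}

\begin{definition}
A \emph{graded pair} $(B,\Delta)$ consists of a finitely generated normal Gorenstein domain
$B=\bigoplus_{m\ge0}B_m$ of dimension at least $2$, with $B_0=\bC$ and $B_m\ne0$ for $m\gg0$, and a
klt boundary $\Delta=\sum b_l\dv(f_l)$ on $\Spec B$, with $f_l$ homogeneous and $b_l\in\bQ_{\ge0}$.
Let $\omega$ be a homogeneous generator of the canonical module. The \emph{slope} of the pair is
\[
\theta=\frac{\deg\omega-\sum b_l\deg f_l}{\dim B}>0 .
\]
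\end{definition}

A \emph{valuation of $B$} means a valuation $v$ of $\Frac B$ that is invariant under the
$\bC^*$-action given by the grading. It may take negative values on $B$. Set
\[
A(v)=v(\omega),\qquad
\sigma(v)=\dim B\cdot\lim_{m\to\infty}\frac{\sum_kv(g_{m,k})}{m\dim B_m},
\]
\[
\beta(v)=A(v)-\sum b_lv(f_l)-\theta\sigma(v),
\]
where $\{g_{m,k}\}_k$ is a basis of $B_m$ compatible with $v$. We recall that any two filtrations
of $B_m$ have a common compatible basis.

The quotient $\Proj B$, with the image of $\Delta$ and the orbifold boundary, is a log Fano pair.
We denote its delta invariant by $\delta(B,\Delta)$, and call $(B,\Delta)$ \emph{semistable} if
$\delta(B,\Delta)\ge1$. Adding a multiple of the degree to $v$ does not change $\beta(v)$, and
$\beta(v)$ is the usual $\beta$-invariant of the induced valuation on $\Proj B$. A divisor $E$ over
$\Proj B$ gives the valuation $v(f)=\ord_E(\dv f)$ on homogeneous elements. This valuation is
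$\bQ$-valued, is nonnegative on $B$, and has $A(v)>0$.

\begin{theorem}\label{t:known}
Let $(B,\Delta)$ be a graded pair of slope $\theta$.
\begin{enumerate}[\rm(i)]
\item \cite{Fuj19,Li17,Zhu21} It is semistable if and only if $\beta(v)\ge0$ for all $v$. If a
torus acts on the graded pair, it suffices to test invariant valuations.
\item \cite{Li17,LL19,LX20} It is semistable if and only if the valuation given by the grading
computes the local volume of the vertex. Moreover, local volumes are lower semicontinuous in
$\bQ$-Gorenstein families of klt singularities \cite{BL21}.
\item \cite{LXZ22} If $\delta=\delta(B,\Delta)\le1$, then $\delta$ is rational and is computed by a
divisor. For a general $h\in B$ of sufficiently divisible degree, the pair
$(B,\Delta+\epsilon\dv h)$ is semistable, where $\epsilon\ge0$ is chosen to make its slope
$\delta\theta$.
\item \cite{LXZ22,BX19,LWX21} If the pair is semistable and $\beta(v)=0$, then $\gr_vB$ is finitely
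generated. If $v$ is also $\bQ$-valued, then $(\gr_vB,\sum b_l\dv\bar f_l)$ is a semistable graded
pair of slope $\theta$.
\end{enumerate}
\end{theorem}

Part (iv) says that a divisor computing $\delta=1$ gives a special degeneration with K-semistable
central fiber. It is usually stated for a Veronese subring. The extended Rees algebra of $B$ is
normal and finite over that of the Veronese subring, and the statement for $B$ follows by pulling
back the plt pair formed with the central fiber and applying adjunction.

In (iii), let $v$ be given by a divisor computing $\delta$. A general $h$ has $v(h)=0$, and then
$\beta(v)=0$ for the new pair.

We will also use polynomial extensions. Let $\deg y=d$, and extend $v$ to $B[y]$ by
$\tilde v(\sum g_ky^k)=\min_k(v(g_k)+kt)$. Summing over the powers of $y$ gives
\begin{equation}\label{e:product}
A(\tilde v)=A(v)+t,\qquad \sigma(\tilde v)=\sigma(v)+t/d .
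\end{equation}

\begin{lemma}\label{l:klt}
Let $F$ be a nondegenerate polynomial, homogeneous for some positive weights. If $w(F)<|w|$ for all
nonzero $w\in\bR_{\ge0}^{N+1}$, then $(F=0)\subset\bA^{N+1}$ is irreducible and klt, and no
variable divides $F$.
\end{lemma}

\begin{proof}
The last assertion is the hypothesis for the unit vectors. Take a toric resolution of $\bA^{N+1}$ on
whose cones $w\mapsto w(F)$ is linear. By nondegeneracy, the strict transform of $\dv F$ is smooth
and transversal to the toric boundary. The toric divisors have log discrepancy $|w|-w(F)>0$. So
$(\bA^{N+1},\dv F)$ is plt, and $\dv F$ is normal and klt. Being a cone, it is connected.
\end{proof}

\section{Valuations and additive group actions}\label{s:additive}

Let $B$ be the ring of a graded pair. We call a nonzero derivation $\eta$ of $\Frac B$
\emph{additive} if there is a nonzero homogeneous $g\in B$ with $\eta g=0$ such that $g\eta$ is a
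homogeneous locally nilpotent derivation of $B$. For $f\in B\setminus\{0\}$, let
$\deg_\eta f=\max\{k\mid\eta^kf\ne0\}$. Then $-\deg_\eta$ is a valuation of $B$, and we put
\[
\kappa(\eta)=-\sigma(-\deg_\eta).
\]
Note that $\kappa(g\eta)=\kappa(\eta)$.

\begin{lemma}\label{l:count}
Let $e$ be a positive integer.
\begin{enumerate}[\rm(i)]
\item A nonzero homogeneous derivation $D$ of $B$ of degree $-e$ has $\kappa(D)\le1/e$.
\item If $G$ is a component of $\dv f$, where $0\ne f\in B_e$, then $\sigma(\ord_G)\ge1/e$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $m\to\infty$, we have
\[
\sum_{k\ge1}\dim B_{m-ke}\sim\frac{m\dim B_m}{e\dim B}.
\]
The sum of $\deg_D$ over a compatible basis of $B_m$ is the sum over $k\ge1$ of the ranks of
$D^k\colon B_m\to B_{m-ke}$. This proves (i). For (ii), the elements of $f^kB_{m-ke}$ vanish to
order at least $k$ along $G$.
\end{proof}

\begin{lemma}\label{l:spread}
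Let $\eta$ be additive, let $u$ be a valuation of $B$, and let $\lambda=u(\eta)+k$ with $k\ge0$. Then
\[
u'(f)=\min_{l\ge0}\big(u(\eta^lf)-l\lambda\big)\qquad(f\in B)
\]
defines a valuation of $B$, and
\[
A(u')=A(u)-k,\qquad \sigma(u')\ge\sigma(u)-k\,\kappa(\eta).
\]
\end{lemma}

\begin{proof}
Replacing $\eta$ by $g\eta$ and $\lambda$ by $\lambda+u(g)$, we may assume that $\eta$ is a locally
nilpotent derivation of $B$. Then $\Frac B=L(y)$, where $L=\ker\eta$ and $\eta y=1$. Extend $u$ to
$\overline L(y)$. As $u$ is Abhyankar, this is a Gauss valuation: there are $\alpha\in\overline L$
and $\rho\in\bR$ such that
\[
u\Big(\sum_l g_l(y-\alpha)^l\Big)=\min_l\big(u(g_l)+l\rho\big)\qquad(g_l\in\overline L).
\]
It follows that $u(\eta)=-\rho$, and that $u'$ is given by the same formula with $\rho-k$ in place of
$\rho$. So $u'$ is an Abhyankar valuation. It is $\bC^*$-invariant because $\eta$ is homogeneous.

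The units of $B$ are constant and the additive group has no nontrivial characters. Hence the flow of
$\eta$ preserves $\omega$, and $\omega=\psi\wedge dy=\psi\wedge d(y-\alpha)$ for a top form $\psi$
of $L$. Therefore $A(u)=u(\psi)+\rho$ and $A(u')=u(\psi)+\rho-k$.

Finally, $u'(f)\ge u(f)-k\deg_\eta f$. Summing over a basis of $B_m$ compatible with both $u$ and
$\deg_\eta$ gives the last inequality.
\end{proof}

\begin{lemma}\label{l:commuting}
Let $D_1,\dots,D_q$ be commuting homogeneous locally nilpotent derivations of $B$, linearly
independent over $\Frac B$. Then
\[
u(f)=-\max\{|\alpha|\mid\alpha\in\bN^q,\ D^\alpha f\ne0\}
\]
is a valuation of $B$ with $A(u)=-q$ and $\sigma(u)\ge-\sum_l\kappa(D_l)$.
\end{lemma}

\begin{proof}
Let $u_l$ be the function defined in this way by $D_1,\dots,D_l$, so that $u_0$ is the trivial
valuation. Commutativity gives $u_{l-1}(D_l)\ge0$. By Rosenlicht's theorem, the common kernel of
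$D_1,\dots,D_{l-1}$ in $B$ has transcendence degree $\dim B-(l-1)$. By linear independence, it
contains an element $f$ with $D_lf\ne0$. Both $f$ and $D_lf$ lie in this kernel, so
$u_{l-1}(D_l)=0$. Thus $u_l$ is obtained from $u_{l-1}$ by Lemma \ref{l:spread} with $k=1$.
\end{proof}

\section{Lifting valuations to the ambient space}\label{s:lift}

\begin{setup}\label{setup}
Let $P=\bC[z_0,\dots,z_N]$, with positive integer weights satisfying $\gcd(a_0,\dots,a_N)=1$. Let
$R=P/(F_1,\dots,F_c)$ be a klt graded complete intersection of dimension $n+1\ge2$, in which no
$z_i$ is zero. We assume that the equations are nondegenerate and satisfy conditions (a) and (b) of
Theorem \ref{t:main}. Well-formedness is not assumed.
\end{setup}

No $F_j$ is a monomial, so by (b) each $F_j$ contains a thick monomial. In particular,
$d_j\ge2\min a_i$.

Throughout this section we fix $b,\epsilon\in\bQ_{\ge0}$ and a homogeneous $h\in P$, and put
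\[
\Theta=b\sum_i\dv z_i+\epsilon\dv h .
\]
We assume that $(R,\Theta)$ is a semistable graded pair, and denote its slope by $\theta$. Applying
Lemma \ref{l:count}(ii) to a component $G$ of $\dv z_i$ gives $0\le\beta(\ord_G)\le1-\theta/a_i$.
Hence $\theta\le\min a_i$, and
\[
\gamma_j:=1-\theta/d_j\in(0,1).
\]

\begin{lemma}\label{l:ambient}
The pair $(P,\Theta+\sum_j\gamma_j\dv F_j)$ is a semistable graded pair of slope $\theta$.
Consequently $\theta\le\vartheta$.
\end{lemma}

\begin{proof}
Let $\deg y_j=d_j$. The pair $(R[y_1,\dots,y_c],\Theta+\sum\gamma_j\dv y_j)$ is klt of slope
$\theta$. By \eqref{e:product}, a valuation that is invariant under scaling the $y_j$ has the same
$\beta$-invariant as its restriction to $R$. So this pair is semistable, by Theorem
\ref{t:known}(i).

It is the fiber over $t=0$ of the flat family $P[y,t]/(F_j-ty_j)_j$ with boundary
$\Theta+\sum\gamma_j\dv y_j$. All other fibers are isomorphic to the pair in the statement, which is
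therefore klt. The normalized volume of the grading is constant in the family, so Theorem
\ref{t:known}(ii) gives semistability.

For the monomial valuation with weights $w\ge0$, the inequality $\beta\ge0$ reads
$\sA(w)-\theta\sS(w)\ge b|w|+\epsilon w(h)\ge0$. Thus $\theta\le\vartheta$.
\end{proof}

We say that we are in the \emph{strict case} if $\theta<\min a_i$, no $\ell_i$ equals $2$, and (b)
holds with strictly thick monomials.

\begin{proposition}\label{p:key}
Assume that $b>0$ or that we are in the strict case. Let $v$ be a $\bQ$-valued valuation of $R$,
nonnegative on $R$, with $v(h)=0$ and $\beta(v)=0$. Put $w_i=v(z_i)$. Then
\[
A(v)=\sA(w)\qquad\text{and}\qquad \sA(w)-b|w|\le\theta\,\sS(w).
\]
\end{proposition}

The proof occupies the rest of the section. For valuations of $P$, the invariant $\beta$ refers to
the pair of Lemma \ref{l:ambient}.

\subsection{Construction of the lifts}

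Let $K=\Frac R$, $e_j=w(F_j)$ and $\xi_i=z_i\,\partial/\partial z_i$. In the domain $\gr_vK$ we have
$\bar z_i\ne0$ and $F_{j,w}(\bar z)=0$. Nondegeneracy persists over field extensions of $\bC$, so the
matrix
\[
M_{ji}=(\xi_iF_{j,w})(\bar z)
\]
has rank $c$. Choose a set $J$ of $c$ indices whose minor is nonzero, and put
$Q=\det(\xi_kF_j)_{k\in J}$. Then $v(Q)=w(Q)=\sum e_j$, and $\{z_i\}_{i\notin J}$ is a transcendence
basis of $K$. Up to sign, the canonical generators are
\begin{equation}\label{e:omega}
\omega_R=\frac{z_0\cdots z_N}{Q}\bigwedge_{i\notin J}d\log z_i,\qquad
\omega_P=\frac{z_0\cdots z_N}{Q}\bigwedge_{i\notin J}d\log z_i\wedge\bigwedge_jdF_j .
\end{equation}

Completion along $(F_1,\dots,F_c)$ gives an embedding $\phi\colon P\to K[[y_1,\dots,y_c]]$ such that
\[
\phi(F_j)=y_j,\qquad \phi(z_i)=z_i\quad(i\notin J),\qquad \phi(z_k)=z_k(1+T_k)\quad(k\in J),
\]
where $T_k$ has no constant term. Pick a monomial $\mu_j$ of $F_{j,w}$. After division by $\mu_j$,
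the equations $\phi(F_j)=y_j$ for the $T_k$ have coefficients in the valuation ring $\mathcal O_v$,
and their Jacobian determinant at $T=0$ is a unit. Hence
$T_k\in\mathcal O_v[[y_1/\mu_1,\dots,y_c/\mu_c]]$. It follows that if
$\phi(g)=\sum_\alpha g_\alpha y^\alpha$, then
\begin{equation}\label{e:growth}
v(g_\alpha)+\langle\alpha,e\rangle\ge w(g)\ge0\qquad\text{for all }\alpha .
\end{equation}
For real $s>0$, define
\[
v_s(g)=\min_\alpha\big(v(g_\alpha)+\langle\alpha,e\rangle+s|\alpha|\big).
\]
By \eqref{e:growth}, the minimum is attained at finitely many $\alpha$. So $v_s$ is a
$\bC^*$-invariant valuation, nonnegative on $P$, and
\[
\gr_{v_s}P\subset(\gr_vK)[y_1,\dots,y_c],\qquad \bar F_j=y_j .
\]
If $v(g)<w(g)+s$, then $g$ has the same value and the same initial form for $v_s$ as for $v$. This
applies to $z_i$, $Q$ and $h$.

The field $\Frac P$ is finite over $\bC(z_i\mid i\notin J)(F_1,\dots,F_c)$, and on this subfield
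$v_s$ is a Gauss extension of $v$. So $v_s$ is Abhyankar, and \eqref{e:omega} gives
\[
A(v_s)=A(v)+\sum_j(e_j+s).
\]

For $i\notin J$, let $\xi_i'$ be the derivation of $K$ that extends the derivation $\xi_i$ of
$\bC(z_l\mid l\notin J)$. For $i\in J$, put $\xi'_i=0$. Let
\[
\tau=-\min_{i\notin J}v(\xi_i')\in\bQ_{\ge0}.
\]
We let $\xi_i'$ act on the coefficients of power series. Under $\phi$ we then have
\begin{equation}\label{e:chain}
\xi_i=\xi_i'+\sum_j(\xi_iF_j)\,\frac{\partial}{\partial y_j},
\end{equation}
because both sides agree on the $F_j$ and on the $z_l$ with $l\notin J$. In particular,
$v_s(\xi_i)\ge-s$ whenever $s\ge\tau$.

\begin{lemma}\label{l:large}
The function $s\mapsto\beta(v_s)$ is nonnegative and convex on $(0,\infty)$, and it vanishes for
$s\gg0$.
\end{lemma}

\begin{proof}
Nonnegativity is Lemma \ref{l:ambient}. Each $v_s(g)$ is concave in $s$. Using a basis compatible
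with two of the valuations $v_s$, we see that $\sigma(v_s)$ is concave too. The other terms of
$\beta(v_s)$ are affine in $s$.

By Theorem \ref{t:known}(iv), the ring $\gr_vR$ is generated by the initial forms of finitely many
homogeneous polynomials. For $s\gg0$, these polynomials have the same initial forms for $v_s$.
Hence $\gr_{v_s}P$ contains $(\gr_vR)[y]$. The two rings have the same Hilbert series, so they are
equal. Now \eqref{e:product} gives $\beta(v_s)=\beta(v)=0$.
\end{proof}

\subsection{Splitting off the equations}

\begin{lemma}\label{l:split}
Let $s>0$ be rational, with $s\ge\tau$ and $\beta(v_s)=0$. Then $s>\tau$, and the ring
$B=\gr_{v_s}P$ is preserved by every $\eta_j=\partial/\partial y_j$.
\end{lemma}

\begin{proof}
By Theorem \ref{t:known}(iv), every valuation $u$ of $B$ satisfies
\begin{equation}\label{e:ss}
A(u)-b\sum_iu(\bar z_i)-\epsilon u(\bar h)-\sum_j\gamma_ju(y_j)-\theta\sigma(u)\ge0 .
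\end{equation}
The derivation $\partial/\partial z_i$ lowers $v_s$ by at most $s+w_i$. It therefore induces a
derivation $D_i$ of $B$, possibly zero, of $v_s$-weight $-s-w_i$. The $D_i$ commute, and $D_i$ has
degree $-a_i$, so it is locally nilpotent. Since $s>0$ and $v_s(h)=0$, we have
\begin{equation}\label{e:D}
D_i\bar z_k=0,\qquad D_i\bar h=0,\qquad D_iy_j=\frac{\partial F_{j,w}}{\partial z_i}(\bar z).
\end{equation}
By \eqref{e:chain},
\begin{equation}\label{e:chain0}
\bar z_iD_i=\bar\xi_i'+\sum_jM_{ji}\,\eta_j ,
\end{equation}
where $\bar\xi_i'$ is the derivation of $\gr_vK$ of weight $-s$ induced by $\xi_i'$. It is nonzero
exactly when $v(\xi_i')=-s$.

We say that a prime divisor $G\subset\Spec B$ is a \emph{pole} of a derivation $\eta$ if $\eta$ does
not preserve the local ring $\mathcal O_G$. In that case $\ord_G(\eta)\le-1$. Since $B$ is normal, a
derivation without poles preserves $B$.

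\begin{claim}\label{cl:pole}
Let $\eta$ be an additive derivation that kills $\bar h$ and all $\bar z_l$, and satisfies
$\eta y_j\in\bC[\bar z]$ for all $j$. Let $G$ be a pole of $\eta$ on which $\bar z_i$ vanishes, and
put $k=-\ord_G(\eta)\ge1$. Then
\[
b\ \le\ 1-k-\frac{\theta}{a_i}+k\,\theta\,\kappa(\eta).
\]
\end{claim}

\begin{proof}[Proof of the claim]
Apply Lemma \ref{l:spread} to $u=\ord_G$ with $\lambda=0$. The resulting valuation has $A(u')=1-k$.
By Lemma \ref{l:count}(ii), it has $\sigma(u')\ge1/a_i-k\kappa(\eta)$. It is nonnegative on
$\bar h$, on all $\bar z_l$ and on all $y_j$, and $u'(\bar z_i)\ge1$. Now use \eqref{e:ss}.
\end{proof}

\noindent\textbf{Step 1.} We show that if $D_i\ne0$, then
\begin{equation}\label{e:cost}
\theta\,\kappa(D_i)\le\frac1{2c}.
\end{equation}
Let $\eta=D_i/\bar z_i^{\,\ell_i-1}$. By \eqref{e:D} and the choice of $\ell_i$, it satisfies the
hypotheses of Claim \ref{cl:pole}. Its poles lie in $\dv\bar z_i$, and
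$\kappa(\eta)=\kappa(D_i)\le1/a_i$. Suppose that $\eta$ has a pole, so that $\ell_i\ge2$. For each
pole, the claim gives
\[
b\le(1-k)(1-\theta/a_i)-k\theta\big(1/a_i-\kappa(\eta)\big)\le0 .
\]
So $b=0$, and we are in the strict case. Then $k=1$ at every pole and $\kappa(\eta)=1/a_i$.
Consequently $\bar z_i\eta$ is a derivation of $B$. Its degree is $-(\ell_i-1)a_i\le-2a_i$, which
contradicts Lemma \ref{l:count}(i).

Thus $\eta$ is a derivation of $B$ of degree $-\ell_ia_i$, and $\kappa(D_i)\le1/(\ell_ia_i)$. Since
$\theta\le\vartheta$, condition (a) yields \eqref{e:cost}.

\smallskip
\noindent\textbf{Step 2.} We show that $s>\tau$. By \eqref{e:chain0}, the $D_k$ with $k\in J$ are
linearly independent, and over $\bC(\bar z)$ they have the same span as $\eta_1,\dots,\eta_c$.

Suppose that $s=\tau$. Then $\bar\xi_i'\ne0$ for some $i\notin J$. The ring $(\gr_vK)[y]$ is
algebraic over $B$, as both have transcendence degree $N+1$. So $\bar\xi_i'$ is nonzero on $B$. It
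kills every $y_j$, and hence the $c+1$ derivations $D_k$ with $k\in J\cup\{i\}$ are linearly
independent.

Let $u$ be the valuation that Lemma \ref{l:commuting} attaches to them. By \eqref{e:D}, it vanishes
on $\bar h$ and on the $\bar z_l$, and $u(y_j)\ge-1$. From \eqref{e:ss} and \eqref{e:cost} we obtain
\[
0\le-(c+1)+\sum_j\gamma_j+\frac{c+1}{2c}<0,
\]
a contradiction. Therefore $s>\tau$, and all $\bar\xi_i'$ vanish.

\smallskip
\noindent\textbf{Step 3.} We show that $\bar z^m\eta_j$ preserves $B$ for every monomial $z^m$ of
$F_{j,w}$. Let $G$ be any prime divisor of $\Spec B$, with uniformizer $\pi$. Put
$u_i=\ord_G\bar z_i$, and let $r_j=u(F_{j,w})$ be the least $u$-weight of a monomial of $F_{j,w}$.

The residues of the $\bar z_i/\pi^{u_i}$ form a common zero, in the torus, of the polynomials
$(F_{j,w})_u$. These polynomials equal $F_{j,w+tu}$ for small $t>0$. By nondegeneracy, the matrix
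$(\pi^{-r_j}M_{ji})$, whose entries lie in $\mathcal O_G$, has rank $c$ modulo $\pi$. By
\eqref{e:chain0} and Step 2, each $\pi^{r_j}\eta_j$ is then an $\mathcal O_G$-linear combination of
the $\bar z_iD_i$. As $\ord_G\bar z^m\ge r_j$, the divisor $G$ is not a pole of $\bar z^m\eta_j$.

In particular, $\eta_j$ is additive, and its poles lie in $\dv\bar z^m$.

\smallskip
\noindent\textbf{Step 4.} We show that $\eta_j$ has no poles. The valuation that Lemma
\ref{l:commuting} attaches to $\{D_k\}_{k\in J}$ is minus the total degree in $y$. The total degree
is at least $\deg_{\eta_j}$, so \eqref{e:cost} gives
\[
\theta\kappa(\eta_j)\le\theta\sum_{k\in J}\kappa(D_k)\le\frac12 .
\]
Since $F_{j,w}(\bar z)=0$, the polynomial $F_{j,w}$ is not a monomial. The corresponding face of
$\Gamma_j$ therefore contains an edge, and by (b) we can choose a thick monomial $z^m$ of $F_{j,w}$.
In the strict case we choose it strictly thick.

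Suppose that $\eta_j$ has a pole. Let $I$ be the set of those $i$ for which $m_i>0$ and $\bar z_i$
vanishes on some pole. By Step 3, every pole lies in $\dv\bar z_i$ for some $i\in I$. If $k\ge2$,
the right hand side in Claim \ref{cl:pole} is negative. So $k=1$ at every pole, and the claim gives
\[
\theta\kappa(\eta_j)\ge b+\frac{\theta}{\min_{i\in I}a_i}.
\]
On the other hand, since $k=1$ at every pole, $(\prod_{i\in I}\bar z_i)\eta_j$ preserves $B$. By
Lemma \ref{l:count}(i) and thickness,
\[
\kappa(\eta_j)\le\frac1{d_j-\sum_{i\in I}a_i}\le\frac1{\min_{i\in I}a_i}.
\]
In the strict case the last inequality is strict, and otherwise $b>0$. Either way we reach a
contradiction.
\end{proof}

\subsection{Proof of Proposition \ref{p:key}}

Let
\[
s_0=\inf\{s>0\mid s\ge\tau,\ \beta(v_s)=0\}.
\]
This is finite by Lemma \ref{l:large}. We claim that $s_0=0$. Suppose not. A convex function on
$(0,\infty)$ is continuous, so $\beta(v_{s_0})=0$. Hence $B=\gr_{v_{s_0}}P$ is finitely generated.

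We check that $s_0>\tau$ and that $B$ is graded by the total degree in $y$. If $s_0$ is rational,
this follows from Lemma \ref{l:split}, because $\sum y_j\eta_j$ preserves $B$. If $s_0$ is
irrational, it holds because $\tau$, the $e_j$ and all values of $v$ are rational.

We can thus choose homogeneous $g_1,\dots,g_r\in P$ whose initial forms generate $B$ and are
homogeneous in $y$. By \eqref{e:growth}, the $g_l$ have the same initial forms for all $s$ near
$s_0$. For such $s$ we get $B\subset\gr_{v_s}P$, and equality holds by comparing dimensions in each
degree. So $\sigma(v_s)$ and $\beta(v_s)$ are affine functions of $s$ near $s_0$. Since $\beta(v_s)$
is nonnegative and vanishes at $s_0$, it vanishes near $s_0$. This contradicts the definition of
$s_0$.

We conclude that $\tau=0$ and that $\beta(v_s)=0$ for all $s>0$.

Let $t_0,\dots,t_n$ be a transcendence basis of $K$ as in Subsection \ref{ss:val}. Since $\tau=0$,
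the matrix $(\xi_i't_l/t_l)_{i\notin J,\,l}$ has entries in $\mathcal O_v$. So does its inverse,
whose entries are $(t_l/z_i)\,\partial z_i/\partial t_l$. Hence
$v(\bigwedge_{i\notin J}d\log z_i)=0$, and \eqref{e:omega} gives $A(v)=|w|-\sum e_j=\sA(w)$.

Finally, consider the toric pair $(P,\sum(1-\theta/a_i)\dv z_i)$. It has slope $\theta$, and its
$\beta$-invariant vanishes on all monomial valuations. By Theorem \ref{t:known}(i) it is semistable.
Together with $\beta(v_s)=0$, this gives
\[
A(v_s)-\sum_i\Big(1-\frac\theta{a_i}\Big)w_i\ \ge\ \theta\sigma(v_s)
=A(v_s)-b|w|-\sum_j\gamma_j(e_j+s).
\]
Cancel $A(v_s)$ and let $s\to0$. The result is $\sA(w)-b|w|\le\theta\sS(w)$. \qed

\section{Main results}\label{s:results}

\begin{theorem}\label{t:graded}
In Setup \ref{setup}, let $\theta_0=(\sum a_i-\sum d_j)/(n+1)$. Then
\[
\theta_0\min\{1,\delta(R,0)\}=\vartheta .
\]
\end{theorem}

\begin{proof}
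Call the left hand side $\theta_*$. By Theorem \ref{t:known}(iii), there is a semistable pair
$(R,\epsilon\dv h)$ of slope $\theta_*$, where $\epsilon=0$ if $\delta(R,0)\ge1$. Lemma
\ref{l:ambient} gives $\theta_*\le\vartheta\le\theta_0$. This settles the case $\delta(R,0)\ge1$.

Assume that $\delta(R,0)<1$, and let $v_*$ be given by a divisor computing it. Then
$A(v_*)=\theta_*\sigma(v_*)$. Fix $b_0>0$ such that $(R,b_0\sum\dv z_i)$ is klt. For small rational
$b\in(0,b_0)$, the valuation $v_*$ still destabilizes $(R,b\sum\dv z_i)$. Theorem
\ref{t:known}(iii) then provides a semistable pair $(R,\Theta)$ and a valuation $v$ as in
Proposition \ref{p:key}. Testing semistability on $v_*$ shows that the slope $\theta$ of
$(R,\Theta)$ is at most $\theta_*$.

The proposition gives $\sA(w)=A(v)>0$, and $b_0|w|\le A(v)$ by the choice of $b_0$. Therefore
\[
0<(1-b/b_0)\,\sA(w)\le\theta\,\sS(w).
\]
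It follows that $(1-b/b_0)\vartheta\le\theta\le\theta_*$. Let $b\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Since $X$ is well-formed, klt and Fano, its affine cone $\Spec R$ is klt and
$\delta(R,0)=\delta(-K_X)$. So the formula is Theorem \ref{t:graded}.

Thus $X$ is K-semistable if and only if $\sA(w)\ge\theta_0\sS(w)$ for all $w\ge0$; the ``only if''
part is contained in the proof of Lemma \ref{l:ambient}. This condition implies
$\theta_0\le\min a_i$. When $\theta_0\le\min a_i$, the numbers $1-\theta_0/d_j$ are positive and
\[
\sA(w)-\theta_0\sS(w)=\langle w,p\rangle-\min_{x\in\Gamma}\langle w,x\rangle .
\]
Adding a multiple of $(a_0,\dots,a_N)$ to $w$ does not change this expression. So it is nonnegative
for all $w\ge0$ if and only if it is nonnegative on $\bR^{N+1}$, that is, if and only if
$p\in\Gamma$.

Now make the additional assumptions of the theorem. All coordinates of $p$ are then positive, so
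$\theta_0<\min a_i$. Hence the semistable pair $(R,0)$ is in the strict case. If $X$ were not
K-stable, some divisor would compute $\delta(-K_X)=1$. Apply Proposition \ref{p:key} to its
valuation, with $b=\epsilon=0$ and $h=1$. We obtain $w\ge0$ with $\min w_i=0$ and $\sA(w)>0$, such
that $\langle w,\cdot\rangle$ attains its minimum over $\Gamma$ at $p$. As $p$ is an interior point
and $\dim\Gamma=N$, the vector $w$ is proportional to $(a_0,\dots,a_N)$. So $w=0$, which contradicts
$\sA(w)>0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:two}]
In (i), take $\ell_i=1$ and use $\vartheta\le\theta_0$. In (ii), take $\ell_i=2c$ and use
$\vartheta\le\min a_i$. Here every monomial is thick, so (b) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:local}]
Denote the function to be minimized by $V(a)$. It is invariant under scaling. By inversion of
adjunction, $(\bA^{N+1},Y)$ is plt near $0$. As $Y$ is normal and singular at $0$, no variable
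divides $f$. Hence $|a|>a(f)$ for all nonzero $a\ge0$.

\smallskip
\noindent\textbf{Step 1.} We show that $V$ attains its minimum. Normalize $|a|=1$, and let $a$
converge to a boundary point of the simplex. If the limit of $a(f)$ is positive, then
$V(a)\to\infty$. If it is zero, then $a(f)\ge2\min a_i$ and the inequality of arithmetic and
geometric means give $\liminf V(a)\ge2N^N$. On the other hand, if $m$ is the multiplicity of $f$,
then
\[
V(1,\dots,1)=m(N+1-m)^N\le me^{1-m}N^N\le N^N .
\]
So the minimum is attained at some $a\in\bR_{>0}^{N+1}$.

Put $F=f_a$ and $d=a(f)$, and rescale $a$ so that $|a|-d=N$. For any $w\in\bR^{N+1}$ and small
$t>0$, we have $(a+tw)(f)=d+t\,w(F)$. The right derivative of $\log V(a+tw)$ at $t=0$ is
nonnegative, which means that
\begin{equation}\label{e:first}
\sum_i\Big(1-\frac1{a_i}\Big)w_i\ \ge\ \Big(1-\frac1d\Big)w(F)
\qquad\text{for all }w\in\bR^{N+1}.
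\end{equation}
We will show that \eqref{e:first} implies $\hvol(0,Y)=V(a)$.

\smallskip
\noindent\textbf{Step 2.} We show that $C=(F=0)$ is irreducible and klt. Every variable $z_i$ that
occurs in $F$ has $a_i<d$. Let $w$ be the unit vector of such a variable, so that $w(F)\le d/a_i$.
If $d\le1$, then \eqref{e:first} gives $a_i-1\ge d-1$, which is false. So $d>1$.

Now \eqref{e:first} says that the point $q$ with $q_i=(1-1/a_i)/(1-1/d)$ lies in the Newton polytope
of $F$. If $z_i$ occurs in $F$ then $q_i<1$, and otherwise $q_i=0$. Hence
$w(F)\le\langle w,q\rangle<|w|$ for all nonzero $w\ge0$, and Lemma \ref{l:klt} applies.

Since $P/(F)$ is a domain, the weights $a$ induce a valuation on $Y$ with graded ring $P/(F)$. It has
log discrepancy $|a|-d$ and volume $d/\prod a_i$. Its normalized volume is therefore $V(a)$, and
$\hvol(0,Y)\le V(a)$.

\smallskip
\noindent\textbf{Step 3.} We prove the reverse inequality. The set of $a'$ with $f_{a'}=F$ is the
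relative interior of a rational cone. So we can choose rational vectors $a'\to a$ in it. Each of them
degenerates $Y$ to $C$, and Theorem \ref{t:known}(ii) gives $\hvol(0,Y)\ge\hvol(0,C)$.

After scaling $a'$ to a primitive integer vector, the ring $P/(F)$ satisfies Setup \ref{setup} with
$c=1$ and all $\ell_i=2$. Let $\vartheta(a')$ be its invariant $\vartheta$. By Theorems
\ref{t:graded} and \ref{t:known}(iii), some pair $(P/(F),\epsilon\dv h)$ is semistable of slope
$\vartheta(a')$. By Theorem \ref{t:known}(ii),
\[
\hvol(0,C)\ \ge\ \hvol(0,C,\epsilon\dv h)
=\frac{\big(N\vartheta(a')\big)^N\,a'(F)}{a'_0\cdots a'_N}.
\]
The right hand side is invariant under scaling $a'$.

The function $\sA(w)=|w|-w(F)$ is positive on the simplex $\{w\ge0,\ |w|=1\}$. Thus
$1/\vartheta(a')$, which is the maximum of $\sS/\sA$ on this simplex, depends continuously on $a'$.
By \eqref{e:first}, which is an equality for $w=a$, we have $\vartheta(a)=1$. Letting $a'\to a$ gives
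$\hvol(0,Y)\ge V(a)$.
\end{proof}

\end{document}
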